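\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Simple Harnack curves via the argument map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P25, 32Q65; Secondary 14P05}
\keywords{Harnack curves, pseudoholomorphic curves, argument map}

\begin{abstract}
We deduce the topological classification of algebraic and
pseudoholomorphic simple Harnack curves, due to Mikhalkin and
Brugall\'e, from two degree computations involving the arguments of
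the coordinates on a half of the curve.
\end{abstract}
\maketitle

Throughout the text, $C$ is a compact connected Riemann surface of
genus $g$ with an anti-holomorphic involution $conj_C$, whose fixed
locus is written $\R C$. The curve $C$ is \emph{maximal} if $\R C$
consists of $g+1$ circles. These circles then cut $C$ into two
\emph{halves}, each of which is a closed disk with $g$ holes.

A map $\phi:C\to\C P^2$ is \emph{real} if it intertwines $conj_C$ with
the complex conjugation $conj$ of $\C P^2$. We then put
$\R\phi(C)=\phi(C)\cap\R P^2$. A \emph{solitary node} is a point of
$\R\phi(C)$ whose preimage consists of two conjugate non-real points,
at which $\phi$ has immersed and mutually transverse branches.

\section{Introduction}

Let $J$ be an almost complex structure on $\C P^2$ which is tamed by
the Fubini--Study form, and for which $conj$ is anti-holomorphic. A
smooth map $\phi:C\to\C P^2$ is a \emph{$J$-holomorphic curve of
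degree $d$} if its differential is complex linear and
$\phi_*[C]=d[\C P^1]$. Curves of degree $1$ are called \emph{lines}.
When $J$ is standard, these are the usual algebraic notions.

Fix three real lines $L_0,L_1,L_2$ with no common point, and denote
their union by $L$. A real $J$-holomorphic curve $\phi:C\to\C P^2$ of
degree $d\ge1$ is a \emph{simple Harnack curve} if $C$ is maximal and
some component $\OO$ of $\R C$ contains pairwise disjoint arcs
$l_0,l_1,l_2$ with $\phi^{-1}(L_i)\subset l_i$. Reading the
intersection multiplicities with $L_i$ along $l_i$, for some
orientation of $\OO$, gives a sequence $s_i$ of sum $d$. We write $s$
for the triple $(s_0,s_1,s_2)$, taken up to permutation and
simultaneous reversal of the three sequences.

\begin{thm}[Brugall\'e {\cite[Theorem 2]{Bru}}]\label{thm:main}
Let $\phi:C\to\C P^2$ be a $J$-holomorphic simple Harnack curve of
degree $d$ and genus $g$. Every singular point of $\phi(C)$ is a
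solitary node. If $g=0$ or $g=\frac{(d-1)(d-2)}{2}$, then $d$, $g$ and
$s$ determine the pair $\left(\R P^2,\R\phi(C)\cup\R L\right)$ up to
homeomorphism, independently of $J$.
\end{thm}

For non-singular algebraic curves, this was proved by Mikhalkin
\cite{Mik00} by means of amoebas. Limits of such curves were treated
by Mikhalkin and Rullg{\aa}rd \cite{MR}, and rational algebraic curves
by Kenyon and Okounkov \cite{KO}. Brugall\'e obtained the general
statement by first determining the mutual position of three dessins
d'enfants on $C/conj_C$. He then perturbs the nodes and tangencies,
finds the complex orientation with Fiedler's rule, and concludes with
Rokhlin's formula, according to the parity of $d$.

\medskip
We give here a simpler proof, which needs no dessins, no perturbation,
and neither Fiedler's rule nor Rokhlin's formula. It treats all
degrees, genera and orders of contact at once.

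Choose coordinates $x,y$ identifying $\C P^2\setminus L$ with
$(\C^*)^2$. Their arguments are single valued on a half of $C$, and
along $\OO$ they go once around a lattice triangle of size $d$. Each
interior lattice point is therefore attained, and yields a component
of $\R C$ or a real singular point. This exhausts the adjunction
inequality. Next, close up the half of $C$ with disks lying in
$\R P^2$, and lift the resulting surface to the universal cover of
$(\C^*)^2$. It can be slid off each of its translates, so it has
intersection number $0$ with them. Two nested disks would contribute
$+1$ to one of these numbers, hence no two disks are nested.

\medskip
Several ingredients are borrowed. The projections and the
Riemann--Hurwitz count of Section~\ref{sec:coord} come from
\cite{Bru}, as does the idea of forcing equality in the adjunction
inequality. For algebraic Harnack curves, the argument map and its
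lift were studied by Mikhalkin and Okounkov \cite{MO}, Passare
\cite{Pas} and Lang \cite{Lan}. Our labeling of real components by
lattice points is Mikhalkin's real index map \cite{Mik17}; a remark in
\cite{Bru} notes that such a labeling can be seen on the dessins.
Closing up a half of a curve with real disks, and computing an
intersection number in two ways, is the method of Arnold \cite{Arn}
and Rokhlin \cite{Rok}. I have not seen it applied to translates in
the universal cover, as in Lemma~\ref{lem:disjoint}.

\section{Proof of Theorem \ref{thm:main}}

We put $N=\frac{(d-1)(d-2)}{2}$, and read the indices of the lines
modulo $3$. We shrink each $l_i$, possibly to a point, so that its
ends lie in $\phi^{-1}(L_i)$. We denote by $a_i$ the component of
$\OO\setminus(l_{i-1}\cup l_{i+1})$ that contains $l_i$. Let $H$ be
the half of $C$ whose oriented boundary meets $l_0,l_1,l_2$ in this
cyclic order, and orient $\R C$ as $\partial H$. We call \emph{ovals}
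the $g$ components of $\R C\setminus\OO$, and \emph{arches} the
components of $\OO\setminus\phi^{-1}(L)$.

\subsection{Construction of the coordinates}\label{sec:coord}

We use three standard facts on $J$-holomorphic curves.
\begin{itemize}
\item \emph{Pencils} (\cite[2.4.A]{Gro}, see also \cite{Sik}). Lines
are embedded spheres, two distinct points lie on a unique line, and
two distinct lines meet once, transversely. The central projection
$\pi_i:\C P^2\setminus(L_{i-1}\cap L_{i+1})\to L_i$ is a smooth
submersion.

\item \emph{Positivity of intersections} (\cite[Appendix E]{McS}). A
curve not contained in a line meets it in finitely many points, with
positive multiplicities of sum $d$. So $\pi_i\circ\phi$ is open and
has finite fibers, i.e.\ it is a topological ramified covering. It has
degree $d$, and its local degrees are the intersection multiplicities
with the fibers of $\pi_i$.

\item \emph{Adjunction} (\cite[Theorem 2.6.4]{McS}). If $\phi$ is not
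a multiple cover, then at most $N-g$ unordered pairs of distinct
points of $C$ have the same image. In case of equality, $\phi$ is an
immersion with transverse self-intersections.
\end{itemize}

The maps $\pi_i$ commute with $conj$. They respect the complex
orientations transversely to their fibers, since they do so along
$L_i$. Identify $L_1$ and $L_2$ with $\C P^1$ by real biholomorphisms
sending $L_1\cap L_2$ to $0$ and the points of $L_0$ to $\infty$, and
put $x=\pi_2$ and $y=\pi_1$. Then $(x,y):\C P^2\setminus L_0\to\C^2$
is a diffeomorphism commuting with conjugation, in which
$L_1=\{x=0\}$ and $L_2=\{y=0\}$. We put $\Log=(\log|x|,\log|y|)$, and
keep the names $x$, $y$, $\Log$ for the compositions with $\phi$.

We need two local properties, which are obvious in the algebraic case.
\begin{enumerate}
\item[(a)] \emph{If $\xi$ is tangent to $\R P^2\setminus L$, then
$d\arg x(J\xi)$ and $d\log|x|(\xi)$ have the same sign or both vanish,
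and likewise for $y$.} Indeed, $d\log x(\xi)$ is real and
$d\log x(J\xi)$ is purely imaginary, and they either both vanish or
form a positive basis of $\C$.

\item[(b)] \emph{Near a point of $\R L_0\setminus(L_1\cup L_2)$, we
have $\Re(x/y)\ne0$ outside $L_0$.} Indeed, $u=1/x$ and $w=1/y$ are
submersions with the same zero set, so $w=M(u)+o(u)$ at this point,
with $M$ an $\R$-linear automorphism of $\C$. As $M$ respects
conjugation and orientation, $M(u)=\alpha\Re u+i\beta\Im u$ with
$\alpha\beta>0$. Hence $\Re(w\overline u)\ne0$ nearby when $u\neq0$.
\end{enumerate}

\begin{lemma}\label{lem:monotone}
The map $\pi_i\circ\phi$ has no ramification point on $a_i$.
\end{lemma}
\begin{proof}
By symmetry we may take $i=2$. By the Riemann--Hurwitz formula, $x$
has $2(d-1)+2g$ ramification points, counted with multiplicity. The
arc $l_1$ contains $d$ zeros of $x$ and no pole, so Rolle's theorem
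places $d-1$ ramification points on it. The same holds for $1/x$ on
$l_0$. The maximum and the minimum of $x$ on each oval account for the
remaining $2g$.
\end{proof}

Thus $\pi_i\circ\phi$ maps $a_i$ homeomorphically onto one of the two
segments of $\R L_i\setminus(L_{i-1}\cup L_{i+1})$. Since $\pi_i$ is
the identity on $L_i$, \emph{the points of $\phi(C)\cap L_i$ lie on
this segment, and $\OO$ visits them in their order from $L_{i-1}$ to
$L_{i+1}$}. Each of them has a single preimage, near which $\phi$ is
injective, so $\phi$ is not a multiple cover. Changing the signs of
the coordinates if necessary, we assume that $x>0$ on $a_2$ and $y>0$
on $a_1$.

\subsection{The argument map on $H$}

The functions $x$ and $y$ have no zero or pole on
$H^*=H\setminus\phi^{-1}(L)$. The ovals generate $H_1(H^*;\Z)$, and
$x$ and $y$ are real on them. So $\arg x$ and $\arg y$ have continuous
determinations on $H^*$, which we take to vanish on the arch
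$a_1\cap a_2$. Define
$$A=(A_1,A_2)=\frac1\pi(-\arg y,\ \arg x):H^*\to\R^2,
\qquad A_0=d-A_1-A_2 .$$
Note that $A(p)\in\Z^2$ if and only if $\phi(p)\in\R P^2$. In
particular $A$ is constant on each oval and each arch. Let $\Delta$ be
the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$. Its sides are
given by $A_i=0$, and it has $N$ interior lattice points.

Let $\gamma\subset H^*$ be the loop that follows $\OO$ and avoids the
points of $\phi^{-1}(L)$ along small half-circles. By conjugation
symmetry, the argument of $x$ or $y$ varies by $-c\pi$ along the
half-circle at a zero of order $c$, and by $c\pi$ at a pole of order
$c$. So when $\gamma$ passes a point of multiplicity $c$ on $l_2$,
$l_0$ or $l_1$, the value of $A$ changes respectively by
\begin{equation}\label{equ:jump}
(c,0),\qquad(-c,c),\qquad(0,-c).
\end{equation}
The values of $A$ on the successive arches are therefore distinct
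lattice points going counterclockwise around $\partial\Delta$, and
$A_i=0$ on the arches contained in $a_i$. Moreover
\begin{equation}\label{equ:strip}
|A_i|<\tfrac12\quad\mbox{at all points of $H^*$ close enough to $l_i$.}
\end{equation}
For $i=1,2$ this is the continuity of $y$ and $x$. For $i=0$ it
follows from (b), which says that $A_0$ avoids $\frac12+\Z$ near the
points of $\phi^{-1}(L_0)$.

\begin{lemma}\label{lem:lattice}
The map $\phi$ is an immersion, it is injective on $H$, and all
singular points of $\phi(C)$ are solitary nodes. For each interior
lattice point $m$ of $\Delta$, the set $O_m=A^{-1}(m)$ is an oval or a
single point, and $\R\phi(C)$ is the disjoint union of $\phi(\OO)$ and
the $N$ sets $\phi(O_m)$.
\end{lemma}
\begin{proof}
By \eqref{equ:strip}, the loop $A\circ\gamma$ is homotopic to
$\partial\Delta$ within the three strips $|A_i|<\frac12$. So it has
winding number $1$ around every interior lattice point $m$. But
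$\gamma$ and the ovals together bound a surface in $H^*$, and $A$ is
constant on each oval. Hence $A$ takes the value $m$. It does so on an
oval, or at a point $p\in H\setminus\R C$ with real image.

Let $n$ be the number of such points $p$. We have just shown that
$g+n\ge N$. Each $p$ satisfies $\phi(p)=\phi(conj_C(p))$, so
adjunction gives $n\le N-g$. Equality in the first bound means that
$A$ puts the ovals and the points $p$ in bijection with the interior
lattice points. Equality in the second one means that $\phi$ is an
immersion with transverse self-intersections, and that it identifies
only the pairs $\{p,conj_C(p)\}$.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:main}. We extend
the notation $O_m$ to the arch, if any, on which $A$ takes the value
$m\in\partial\Delta$. In all cases, $\phi(O_m)$ lies in the
\emph{quadrant} (i.e.\ the component of $\R P^2\setminus L$) where $x$
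and $y$ have signs $(-1)^{m_2}$ and $(-1)^{m_1}$.

\subsection{Capping off $H$}

We orient each quadrant by its diffeomorphism $\Log$ onto $\R^2$. Its
closure is then a triangle whose oriented boundary runs along
$L_0,L_1,L_2$ in this cyclic order. To each $O_m$ we associate a
closed subset $D_m$ of its quadrant, called its \emph{cap}:
\begin{itemize}
\item if $O_m$ is a point, $D_m$ is the solitary node $\phi(O_m)$;
\item if $O_m$ is an oval, $D_m$ is the disk bounded by $\phi(O_m)$;
\item if $O_m$ is an arch whose image goes from $P$ to $P'$, then
$D_m$ is the region between $\phi(O_m)$ and the positively oriented
path from $P$ to $P'$ in the boundary of the triangle.
\end{itemize}
By Lemma~\ref{lem:monotone}, the latter path contains no other point
of $\phi(\OO)$, and it either stays on one side or turns around one
vertex. It follows that the caps of distinct arches are disjoint, and
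that only the caps of the arches contained in $a_i$ approach $L_i$.
Since the sets $\phi(O_m)$ are connected and disjoint, \emph{if two
caps meet, then one is compact and lies in the interior of the other}.

\begin{lemma}\label{lem:right}
If $O_m$ is an arch or an oval, then $D_m$ lies on the right of
$\phi(O_m)$.
\end{lemma}
\begin{proof}
For an arch this holds by construction. Let $O_m$ be an oval, and let
$\xi$ be the velocity of $\phi(O_m)$. Push $O_m$ slightly into $H$,
that is in the direction $J\xi$, to get a loop $O'$. The loops $O'$
and $\gamma$, together with the other ovals, bound a surface on which
$A\ne m$. So $A-m$ has winding number $-1$ along $O'$. By (a), the
vector $(d\arg x,d\arg y)(J\xi)$ is never zero and never opposite to
$d\Log(\xi)$. Up to a quarter turn and a positive factor, it is the
first order term of $A-m$ on $O'$. Hence the simple closed curve
$\Log(O_m)$ has rotation number $-1$, i.e.\ it runs clockwise.
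\end{proof}

Let $S$ be the abstract surface without boundary obtained by gluing to
$H^*$ the caps of all ovals and arches. When $O_m$ is a point, we
identify $D_m$ with this point of $S$. By Lemma~\ref{lem:right}, the
orientations of $H$ and of the quadrants fit into an orientation of
$S$. The map $\phi$ extends to a proper map $S\to\C P^2\setminus L$,
and we extend $A$ by the constant $m$ on $D_m$.

Recall that a continuous map between oriented manifolds of the same
dimension has a degree over any point whose preimage is compact. This
degree is the sum of the local contributions of the pieces of the
preimage, and it is constant along any path whose preimage is compact
\cite[VIII.4]{Dol}. For example, if $m$ is an interior lattice point,
then $A:S\to\R^2$ has fiber $D_m$ and \emph{degree $1$ over $m$},
since $\gamma$ bounds a disk in $S$ containing this fiber.

\begin{lemma}\label{lem:disjoint}
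The caps are pairwise disjoint in $\R P^2$.
\end{lemma}
\begin{proof}
Suppose that two caps meet, and let $v=(v_1,v_2)\ne0$ be the
difference of their labels. The caps lie in the same quadrant, so
$v\in2\Z^2$. Put $v_0=-v_1-v_2$. At most one $v_i$ vanishes, and we
may assume that $v_0v_1\ne0$. Indeed, a path in $S$ between the two
copies of a common point maps to a loop in $\C P^2\setminus L$, and
$v_i=0$ says that this loop is homologous to a multiple of a meridian
of $L_i$. So it suffices to renumber the lines cyclically, which
changes neither $H$ nor the caps.

We compute in two ways the degree over $(0,v)$ of the map
$$\Psi:S\times S\to\R^2\times\R^2,\qquad
\Psi(p,q)=\big(\Log p-\Log q,\ A(p)-A(q)\big).$$

\emph{The degree is zero.} It is enough to show that the preimage of
the ray $\{(0,tv),\ t\ge1\}$ is compact, since $(0,tv)$ then has no
preimage for large $t$. If it is not compact, it contains a sequence
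$(p_n,q_n)$ such that one of $\phi(p_n)$, $\phi(q_n)$ tends to $L$.
As $\Log p_n=\Log q_n$, we may assume that both approach the same line
$L_i$. For large $n$ we have $|A_i|<\frac12$ at both points, by
\eqref{equ:strip} and because $A_i=0$ on the caps approaching $L_i$.
So $v_i=0$. Hence $i=2$, and $x(p_n)=x(q_n)$.

By Lemma~\ref{lem:monotone}, $x$ is injective on a $conj_C$-invariant
neighborhood of $l_2$ in $C$, and so it is non-real at the non-real
points of this neighborhood. By the same lemma, the arches contained
in $a_2$ are graphs over disjoint intervals of the real $x$-axis, and
their caps lie over the same intervals. So either $p_n=q_n$, or both
points lie in one cap. This contradicts $A(p_n)\ne A(q_n)$.

\smallskip
\emph{The degree is positive.} If $\Psi(p,q)=(0,v)$, then $p\ne q$ and
$\phi(p)=\phi(q)$. Since $\phi$ is injective on $H$, this common image
is real, and so $p\in D_m$ and $q\in D_{m'}$ with $m-m'=v$. Thus
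$\Psi^{-1}(0,v)$ has one compact piece for each pair of caps
$D_m,D_{m'}$ that meet and satisfy $m-m'=v$. There is at least one
piece, and we claim that each piece contributes $1$.

We have $\Psi(q,p)=-\Psi(p,q)$, and both the exchange of the factors
of $S\times S$ and $-\mathrm{id}_{\R^4}$ preserve orientations. So it
suffices to treat the case where $D_{m'}$ is compact and contained in
$\Int D_m$. The map $(p,q)\mapsto(z,q)$, where $z=\Log p-\Log q$, is
an orientation preserving homeomorphism from $\Int D_m\times S$ onto a
neighborhood of $\{0\}\times D_{m'}$ in $\R^2\times S$. It turns
$\Psi$ into the product map $(z,q)\mapsto(z,m-A(q))$. The contribution
is therefore the degree of $A$ over $m'$, which is $1$.

\smallskip
The two computations contradict each other, and the lemma is proved.
\end{proof}

\subsection{End of the proof}\label{sec:end}

Consider two simple Harnack curves of degree $d$, each with its own
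$J$ and its own lines, and match their quadrants according to the
signs of $x$ and $y$. Assume that matching quadrants contain equally
many ovals. By Lemma~\ref{lem:lattice}, they then contain equally many
solitary nodes, and the assumption is automatic if both curves have
genus $0$, or both have genus $N$.

Suppose first that the sequences $s_0,s_1,s_2$, read along
$\partial H$, are the same for both curves. By \eqref{equ:jump},
corresponding arches lie in matching quadrants. By
Lemma~\ref{lem:monotone}, there is a homeomorphism between the two
sets $\R L$, compatible with the matching, which sends the ends of
each arch to those of the corresponding one. Extend it over the caps
of the arches. What remains of each quadrant is a disk. By
Lemma~\ref{lem:disjoint}, the other caps are disjoint disks and points
in its interior. So the homeomorphism extends, by the Schoenflies
theorem, to a homeomorphism of $\R P^2$ sending one real curve to the
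other.

It remains to allow the reversal and permutation of the $s_i$. An arch
with both ends on $\R L_i$ forms, with a segment of $\R L_i$, an empty
bigon attached to the rest of $\R\phi(C)\cup\R L$ at its two vertices
only. A homeomorphism supported in a slightly thicker bigon with the
same vertices moves it across $\R L_i$: the arch goes to the segment,
and the segment goes to an arch in the adjacent quadrant. The three
other arches are labeled by the vertices of $\Delta$, whatever the
$s_i$ are. Hence the construction above gives a homeomorphism between
the pairs $\left(\R P^2,\R\phi(C)\cup\R L\right)$ as soon as each
$s_i$ has the same length for both curves. If the curves have the same
$s$, this holds for a suitable numbering of their lines.
Theorem~\ref{thm:main} is proved. \qed

\appendix
\section{The arrangement in any genus}

The proof also gives the familiar description of Harnack's
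arrangement, with no assumption on $g$; compare
\cite[Appendix A.1]{Bru}.

\begin{prop}
For any simple Harnack curve, $\R\phi(C)\setminus\phi(\OO)$ consists
of $g$ circles and $N-g$ points, none of which surrounds another.
Three quadrants contain $\frac{k(k-1)}2$ of these components each,
where $k=\lfloor d/2\rfloor$. The fourth one contains
$\frac{k(k+1)}2$ of them if $d$ is odd. If $d$ is even, it contains
$\frac{(k-1)(k-2)}2$ of them, and these are exactly the components
surrounded by $\phi(\OO)$. The pair
$\left(\R P^2,\R\phi(C)\cup\R L\right)$ is determined up to
homeomorphism by $d$, the sequences $s_i$, and the number of ovals in
each quadrant.
\end{prop}
\begin{proof}
The first assertion follows from Lemmas~\ref{lem:lattice}
and~\ref{lem:disjoint}, and the last one was proved in
Section~\ref{sec:end}. The numbers are obtained by sorting the
interior lattice points of $\Delta$ modulo $2$. If $d$ is even, the
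three arches labeled by the vertices of $\Delta$ lie in the quadrant
$x,y>0$. The disk bounded by $\phi(\OO)$ is then obtained from this
quadrant by removing the caps of its arches, adding the caps of all
other arches, and taking the closure.
\end{proof}

\end{document}
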